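# The Perron–Wright formula up to linear surplus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Sun found the asymptotic total weight of connected graphs with $k$ vertices and fixed surplus $r$, for finite-type and continuous compact-type kernels. We find it uniformly for $0\le r\le\varepsilon k$, for every bounded measurable irreducible kernel, with relative error $O((k(r+1))^{-1/2})$. The answer is explicit in terms of the two solutions of the rooted-tree equation. We deduce an asymptotic formula for connected multitype graphs, including bipartite graphs, with prescribed class sizes and growing surplus. We also remove the continuity and projective regularity hypotheses from Hu and Sun's critical-window theorem for i.i.d. types, and strengthen it to $l^2$ convergence.

## 1. Introduction

### 1.1 Setting

Let $(S,\mu)$ be a probability space. Let $\kappa:S^2\to[0,M]$ be symmetric and measurable, with integral operator $K$. Call $\kappa$ *critical* if $1$ is a simple eigenvalue of $K$ on $L^2(\mu)$ and the rest of the spectrum lies in $[-1,1-\gamma]$ for some $\gamma>0$. Every bounded irreducible kernel with $\|K\|=1$ is critical. Criticality is only a normalization (Remark 9).

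Let $u\ge0$ satisfy $Ku=u$ and $\int u\,d\mu=1$. Put
$$p=u\mu,\qquad \alpha=\int u^2d\mu,\qquad \beta=\int u^3d\mu,\qquad d=K1 .$$
Following [HS], define
$$\mathsf C_t(k,r)=\sum_H\int_{S^k}\prod_{i=1}^k e^{-td(x_i)}\prod_{ij\in E(H)}t\kappa(x_i,x_j)\,d\mu^k,\qquad \mathsf C=\mathsf C_1 ,$$
where $H$ ranges over connected simple graphs on $[k]$ with $k+r-1$ edges. We call $r$ the surplus and $\ell=r-1$ the excess. For fixed $r$ the number of such graphs is asymptotic to $w_rk^{k+3r/2-2}$, which defines Wright's constant $w_r$. Put
$$\mathsf W(k,r)=w_r\,\beta^{(r-1)/2}e^{-k}k^{k+3r/2-2}.$$

### 1.2 Previous results

For one type, Wright [W] treated $r=o(k^{1/3})$, and Bender, Canfield and McKay [BCM] treated all $r$. See also [PW, dP]. For several types the best results I know are the following.

* Hu and Sun [HS, Theorem 3.6] proved $\mathsf C(k,r)=\mathsf W(k,r)(1+O_r(k^{-1/2}))$ for **fixed** $r$, with a version for $t\to1$. Their kernel is either of finite type, or continuous on a compact space with a strictly positive iterate.
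* Andreis and Veshaj [AV] treated finitely many types, prescribed type and edge counts, and linear surplus, **up to a factor $e^{o(k)}$**. They leave the subexponential factor open. For bipartite graphs, sharp asymptotics were known at fixed surplus [C].
* For the critical random graph with i.i.d. types, [HS, Theorem 3.8] gives local point-process convergence. It requires a further hypothesis (QP): $\kappa=\sum a_jf_j\otimes f_j$ with continuous $f_j$ and $\sum|a_j|\|f_j\|_\infty^2<\infty$. Baslingker et al. [B+] prove metric limits for $L^3$ graphons under regularity conditions. In their Section 7 they ask for results on sizes and surpluses for kernels not bounded away from zero.

### 1.3 New results

Write $K_Tf=K(Tf)$. Let $\det$ be the Fredholm determinant, and put $\det_3(I-A)=\det(I-A)e^{\operatorname{Tr}A+\operatorname{Tr}A^2/2}$. For small $s>0$, the equation
$$T=e^{-s}e^{K(T-1)}\tag{1}$$
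has exactly two solutions $T,T^*$ near $1$, labelled so that $\int T<\int T^*$. Define
$$\Delta(s)=\int\Big[\frac{T^*+T}2\log\frac{T^*}T-(T^*-T)\Big]d\mu,\qquad 
\mathcal D(s)=\Big(-\frac{\det_3(I-K_T)}{\det_3(I-K_{T^*})}\Big)^{1/2}.\tag{2}$$
For small $\sigma>0$, let $s\sim3\sigma^2/2$ solve $(\log\Delta)'(s)=\sigma^{-2}$, and set
$$\Phi(\sigma^2)=\frac s{\sigma^2}-\frac32+\log\frac{\sqrt{12/\beta}\;\sigma^3}{\Delta(s)},\qquad
\mathcal A(\sigma)=\frac{\mathcal D(s)}{\sqrt{-\frac32\sigma^4(\log\Delta)''(s)}}.\tag{3}$$

**Theorem 1.** Let $\kappa$ be critical. The functions $\Phi$ and $\mathcal A$ extend analytically to $0$, with $\Phi(0)=0$ and $\mathcal A(0)=1$. There is $\varepsilon>0$ such that, uniformly for $0\le r\le\varepsilon k$,
$$\mathsf C(k,r)=\mathsf W(k,r)\,\mathcal A(\sigma)\,e^{\ell\,\Phi(\sigma^2)}\Big(1+O\Big(\frac1{\sqrt{k(r+1)}}\Big)\Big),\qquad \sigma=\sqrt{\max(\ell,0)/k}.$$
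Both $\varepsilon$ and the implied constant depend only on $M$ and $\gamma$.

**Corollary 2.** There is a positive analytic function $\rho$ with $\log\rho(t)=\frac{\alpha^2}{2\beta}(t-1)^2+O(|t-1|^3)$ such that, for $|t-1|\le\varepsilon$, $r\le\varepsilon k$ and $k\ge k_0(M,\gamma)$,
$$\mathsf C_t(k,r)=\rho(t)^{-k}\,\mathsf W(k,r)\exp O\Big(\frac{r^2}k+\sqrt{\frac{r+1}k}+(r+1)|t-1|\Big).$$

This contains Hu and Sun's formula. At $t=1$, their leading term remains correct for all $r=o(\sqrt k)$. Both ranges are sharp in the following sense.

* For $\kappa\equiv1$, expanding (1) gives $\Delta=\frac{4\sqrt2}3s^{3/2}(1+s/30+O(s^2))$, so $\Phi'(0)=-1/20$. Thus $\mathsf C\sim\mathsf W$ fails when $r\asymp\sqrt k$.
* Let $\kappa(x,y)=1+\theta xy$ on the uniform space $\{\pm1\}$, with $0<\theta<1$. Its solutions $T,T^*$, and hence $\Phi$, are those of $\kappa\equiv1$. Keeping one constant type assignment shows that its $\mathsf C(k,r)$ is at least $2^{-k}(1+\theta)^{k+\ell}$ times that of $\kappa\equiv1$. For fixed $\ell/k>0$ and $\theta$ near $1$, this factor is exponentially large. So no single $\varepsilon$ works for all kernels.

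For finite $S$, let $\mathsf C(\mathbf n,r)$ be the sum of $\prod_{ij\in E(H)}\kappa(x_i,x_j)$ over connected graphs of surplus $r$ on a fixed vertex set with $n_x$ vertices of type $x$. Put $k=\sum n_x$. Replacing $s$ in (1) by a vector $\mathbf s\in\mathbb R^S$ defines $\Delta(\mathbf s)$ and $\mathcal D(\mathbf s)$.

**Theorem 3.** Let $S$ be finite, $\mu>0$, and $\kappa$ critical and irreducible. There is $\varepsilon>0$ such that, for $\|\mathbf n/k-p\|\le\varepsilon$ and $|S|+2\le\ell\le\varepsilon k$,
$$\mathsf C(\mathbf n,\ell+1)=\prod_{x\in S}\frac{n_x!\,e^{n_x(d_x+s_x)}}{\mu_x^{n_x}}\cdot\frac{(\ell-1)!}{2\pi}\,\frac{\mathcal D(\mathbf s)\Delta(\mathbf s)^{-\ell}}{\sqrt{\det(-2\pi\ell\,\nabla^2\log\Delta(\mathbf s))}}\,\big(1+O(1/\ell)\big).$$
Here $\mathbf s$ is the solution near $0$ of $\ell\,\nabla\log\Delta=\mathbf n$, and constants depend on $(\mu,\kappa)$.

The bipartite kernel $\kappa_{12}=(\mu_1\mu_2)^{-1/2}$, $\kappa_{11}=\kappa_{22}=0$ is critical and has $p_x\propto\sqrt{\mu_x}$. So Theorem 3 counts connected bipartite graphs with any fixed positive class proportions and growing excess up to $\varepsilon k$.

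Finally, fix $\lambda\in\mathbb R$ and put $t=1+\lambda n^{-1/3}$. Give $n$ vertices i.i.d. types of law $\mu$. Given the types, join each pair, of types $x,y$, independently with probability $1-e^{-t\kappa(x,y)/n}$. Put
$$h_n=\beta^{1/3}n^{-2/3},\qquad\Lambda=\alpha\beta^{-2/3}\lambda,\qquad F_\Lambda(x)=\frac{x^3}6-\frac{\Lambda x^2}2+\frac{\Lambda^2x}2 .$$
Let $N(\mathbf k,\mathbf r)$ count ordered $q$-tuples of distinct components with sizes $k_i$ and surpluses $r_i$.

**Theorem 4.** Let $\kappa$ be critical and fix $q$.

(a) There is $\delta>0$ such that, for large $n$, $k_i\ge k_0$, $r_i\le\varepsilon k_i$ and $k=\sum k_i\le\delta n$,
$$\mathbb E N(\mathbf k,\mathbf r)=h_n^q\,e^{-F_\Lambda(\sum x_i)+O(\mathcal E)}\prod_{i=1}^q\frac{w_{r_i}}{\sqrt{2\pi}}x_i^{3r_i/2-5/2},\qquad x_i=h_nk_i,$$
where
$$\mathcal E=\frac{k^4}{n^3}+\sum_i\Big(\frac{r_i^2}{k_i}+\sqrt{\frac{r_i+1}{k_i}}+\frac{r_i+1}{n^{1/3}}\Big).$$

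(b) The ordered component sizes, multiplied by $h_n$, converge in law in $l^2$ to Aldous's limit [A] with parameter $\Lambda$. The surpluses converge jointly with them, in the product topology. For fixed $j$ and bounded measurable $f$, the average of $f$ over the types in the $j$-th largest component tends to $p(f)$ in probability.

Theorem 4 does not address deterministic type assignments or metric convergence.

### 1.4 Method and conventions

The main step splits each path of a graph's 3-core into a singular rank-one part and a bounded part. Summing the rank-one parts exactly leaves a one-dimensional saddle-point problem, whatever the type space.

The reduction to minimum degree three is Wright's. The passage through possibly disconnected graphs and large powers follows the one-type work [PW, dP]. The rank-one summation is a combinatorial Hubbard–Stratonovich transformation. The local tree analysis and the component identity (18) follow [HS]. We perturb in $L^1$ rather than in the uniform norm, and this is what removes (QP).

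Unless stated otherwise, $C,c,\delta>0$ depend only on $M,\gamma$, and $\delta$ may be decreased finitely often. Let $\mathcal B$ be the space of bounded measurable functions with the supremum norm, and put $\langle f,g\rangle=\int fg\,d\mu$. Kernels are defined everywhere, and traces are cyclic integrals. For bounded kernels on a finite measure space, Fredholm's determinant is multiplicative and is controlled by Hadamard's inequality.

The radii in the holomorphic implicit function theorem depend only on bounds for the map and its inverse linearization. We also use the following standard form of the saddle-point method.

**(S)** Let $\Gamma$ be a circle or a segment, and let $e^{\phi_0}$ be holomorphic and nonzero near $\Gamma$. Suppose $\operatorname{Re}\phi_0$ is maximal on $\Gamma$ only at an interior point $v_0$, where $\phi_0'=0$ and the second derivative along $\Gamma$ is negative. If $\phi$ is uniformly close to $\phi_0$ on a fixed neighbourhood and $A$ is holomorphic there, then uniformly in $m\ge1$,
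$$\int_\Gamma Ae^{m\phi}dv=e^{m\phi(v_1)}\sqrt{\frac{2\pi}{-m\phi''(v_1)}}\Big(A(v_1)+O\Big(\frac{\sup|A|}m\Big)\Big).$$
Here $v_1$ is the critical point of $\phi$ near $v_0$, and the orientation fixes the square root. To see this, translate $\Gamma$ by $v_1-v_0$ and apply Laplace's method.

## 2. Rooted trees and paths

For complex $g\in L^1(\mu)$, let $\mathsf C^g(k,r)$ be $\mathsf C(k,r)$ with the extra factor $\prod_i(1+g(x_i))$. Put $G_\ell(z)=\sum_k\mathsf C^g(k,\ell+1)z^k/k!$. The series of rooted trees, as a function of the root type, satisfies
$$T=z(1+g)e^{K(T-1)}.\tag{4}$$
Let $P$ be the kernel of $(I-K_T)^{-1}K$. It counts paths with a rooted tree at each internal vertex.

**Lemma 5.** On $|X|,\|g\|_1<\delta$ there are bounded holomorphic maps $s_g\in\mathbb C$ and $\tau=\tau(X,g)\in L^1$, real for real arguments, with the following properties.

(i) We have $s_g=p(g)+O(\|g\|_1^2)$. For $z=e^{-s_g-X^2}$, the solutions of (4) in a fixed neighbourhood of $1$ are exactly $\tau(\pm X,g)$. In $\mathcal B$,
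$$\tau(X,0)=1-\sqrt{2/\beta}\,uX+O(X^2).$$

(ii) For $T=\tau$ and $X\ne0$ we have $P=P^\circ+b\otimes b/\omega$. The symmetric kernel $P^\circ$, the function $b$ and the scalar $\omega$ are holomorphic and uniformly bounded. Moreover $b=u/\sqrt\alpha$ at $(X,g)=(0,0)$, and
$$\omega=\frac{\sqrt{2\beta}}\alpha X\big(1+O(|X|+\|g\|_1)\big).$$

(iii) Write $z=e^{-s_g}\zeta$. The series $T$ and $P$ are holomorphic for $|\zeta|<1$. There $\|T\|_1\le C$, and $\|P\|_\infty\le C_\eta$ when $|1-\zeta|\ge\eta$. If $\zeta=e^{-X^2}$ with $|X|<\delta$ and $|\arg X|<\pi/4$, then $T=\tau(X,g)$.

*Proof.* (i) With $z=e^{-s}$ and $\phi=K(T-1)$, equation (4) becomes
$$\phi=K\big(e^{-s}(1+g)e^\phi-1\big).$$
Since $K:L^1\to\mathcal B$ is bounded, this equation is holomorphic on $\mathbb C\times L^1\times\mathcal B$. Write $\phi=-vu+\psi$ with $p(\psi)=0$. The linearization in $(s,\psi)$ is $sd+(I-K)\psi$. Its inverse has norm at most $C$, by the spectral gap, the identity $p(d)=1$, and the boundedness of $K:L^2\to\mathcal B$.

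Thus $s$ and $\psi$ are holomorphic in $(v,g)$, and both are $O(v^2)$ when $g=0$. Integrating the equation against $p$ gives
$$e^s=\frac{p((1+g)e^\phi)}{1+p(\phi)}.$$
Hence $s=p(g)+O(|v|^2+\|g\|_1^2)$ and $s(v,0)=\beta v^2/2+O(v^3)$.

So $s(\cdot,g)$ has a nondegenerate critical point $v_g=O(\|g\|_1)$. Let $s_g$ be its critical value. Then $X=\sqrt{s-s_g}$ is a holomorphic coordinate replacing $v$, and we choose its sign so that $X\sim\sqrt{\beta/2}\,v$ at $g=0$. This proves (i).

(ii) Put $a=u/\sqrt\alpha$ and $K^\circ=K-a\otimes a$. The operator $I-K^\circ_\tau$ has a uniformly bounded inverse on $\mathcal B$. Define
$$P^\circ=(I-K_\tau^\circ)^{-1}K^\circ,\qquad b=(I-K^\circ_\tau)^{-1}a,\qquad\omega=1-\langle\tau a,b\rangle.$$
By the rank-one perturbation formula, $I-K_\tau$ is invertible when $\omega\ne0$, and then $P=P^\circ+b\otimes b/\omega$.

At $X=0$, the function $\partial_X\phi$ is a nonzero null vector of $I-K_\tau$. So $\omega(0,g)=0$. At $g=0$, the function $b-a$ is $O(X)$ and orthogonal to $a$. Therefore
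$$\omega(X,0)=\int(1-\tau)a^2d\mu+O(X^2)=\sqrt{2\beta}\,X/\alpha+O(X^2).$$

(iii) First let $g=0$, and write $T=\sum T_jz^j$ with $T_j\ge0$. Iterating (4) from $0$ shows that $T(1)\le1$. The function $y=1-T(1)$ satisfies $-\log(1-y)=Ky$. Since $\|Ky\|_2\le\|y\|_2$, we get $y=0$. As $T(z)\uparrow1$ when $z\uparrow1$, part (i) and the identity theorem identify $T$ with $\tau(X,0)$.

We have $\min(T_1,T_2)\ge cd$. Thus $|T(z)|\le1-c_\eta d$ when $|z|\le1$ and $|1-z|\ge\eta$. For $f\ge0$ with $\|f\|_2=1$, put $Q=\langle |T|^{1/2}f,K(|T|^{1/2}f)\rangle$. Then
$$Q\le\int|T|f^2\le1-c_\eta\int d\cdot f^2,\qquad Q\le\langle f,Kf\rangle\le\int d\cdot f^2 .$$
Hence $|T|^{1/2}K|T|^{1/2}$ has norm at most $1/(1+c_\eta)$. The Neumann series then bounds $(I-K_T)^{-1}$ on $\mathcal B$.

For general $g$, fix $\eta$ so that $|1-\zeta|<2\eta$ lies well inside the chart of (i). On $\{|\zeta|<1,\ |1-\zeta|>\eta\}$, the implicit function theorem perturbs the solution for $g=0$ to all sufficiently small $g$. It does so uniformly, uniquely and with bounded inverse linearization. By uniqueness, this solution agrees with the power series near $0$ and with $\tau(X,g)$ on the overlap. Part (ii) bounds $P$ inside the chart. ∎

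## 3. Reduction to minimum degree three

Let $Z_\ell$ count graphs of excess $\ell$ all of whose components have positive excess. As formal series,
$$1+\sum_{\ell\ge1}Z_\ell h^\ell=\exp\sum_{\ell\ge1}G_\ell h^\ell.\tag{5}$$
For a bounded symmetric kernel $R$, define pointwise
$$\sum_m\pi_m^Rh^m=(1+h\kappa)e^{h(R-\kappa)},\qquad L_R(x)=R(x,x)-\kappa(x,x)-\int\kappa(x,y)^2T(y)\,\mu(dy).$$
For a multigraph $F$ on $[n]$ with multiplicities $m_{ij}$, put
$$\mathrm{wt}_R(F)=\prod_{i<j}\pi^R_{m_{ij}}(x_i,x_j)\prod_i\frac{(L_R(x_i)/2)^{m_{ii}}}{m_{ii}!}.$$
Pruning trees and suppressing vertices of degree two gives
$$Z_\ell=\sum_{n\le2\ell}\frac1{n!}\sum_{\substack{e(F)=n+\ell\\ \min\deg F\ge3}}\int\mathrm{wt}_P(F)\prod_iT(x_i)\,d\mu^n.\tag{6}$$
Indeed, simplicity means that at most one path in each parallel class has length one, and that each closed path has length at least three. The factor $1/2$ forgets the orientation of a closed path. Restricting (6) to connected $F$ gives $G_\ell$.

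Put $C_R=C+\|R\|_\infty$. Then $|\mathrm{wt}_R(F)|\le C_R^{e(F)}/\prod_{i\le j}m_{ij}!$. So for $j\ge-1$, without any degree condition,
$$\frac1{n!}\sum_{e(F)=n+j}|\mathrm{wt}_R(F)|\le\frac{(C_Rn^2)^{n+j}}{n!\,(n+j)!}\le C_R^{n+j}e^{3n}\max(j,0)!.\tag{7}$$
In particular,
$$|G_\ell|\le C^\ell\,\ell!\,(1+\|P\|_\infty)^{3\ell}\qquad(\ell\ge1).\tag{8}$$

## 4. The generating functions, uniformly in the excess

In this section $T=\tau(X,g)$ and $T^*=\tau(-X,g)$. We regard (2) as defining functions of $(X,g)$.

**Proposition 6.** For $|X|,\|g\|_1<\delta$, the functions $\Delta$ and $\mathcal D$ are holomorphic, $\mathcal D(0,g)=1$, and
$$\Delta=\Delta_gX^3e^{-B(X^2,g)},\qquad\Delta_g=\frac{4\sqrt2}{3\sqrt{\beta_g}}.\tag{9}$$
Here $B$ and $\log\beta_g$ are bounded and holomorphic, $B(0,g)=0$, and $\beta_0=\beta$.

There are universal constants $c_\ell>0$, with $c_\ell=\frac{(\ell-1)!}{2\pi}(1+O(1/\ell))$, such that for all $\ell\ge1$
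$$G_\ell=c_\ell\Delta^{-\ell}H_\ell(X,g).$$
The function $H_\ell$ is holomorphic, $H_\ell(0,g)=1$, and $H_\ell=\mathcal D+O(1/\ell)$ uniformly.

*Proof.* **Step 1: summing the rank-one edges.** The kernel $P$ enters the generating series for edges and loops through an exponential. Substituting $P=P^\circ+b\otimes b/\omega$ in (6) therefore splits $F$ as $F'+F''$. The part $F'$ has weight $\mathrm{wt}_{P^\circ}(F')$, and $F''$ has weight
$$\frac{\omega^{-e(F'')}\prod_ib(x_i)^{\deg_{F''}i}}{\prod_{i<j}m''_{ij}!\,\prod_i2^{m''_{ii}}m''_{ii}!}.$$
Fix the degrees $\nu_i$ of $F''$, with sum $2N$. Counting pairings of half-edges shows that the reciprocals of these denominators sum to $(2N-1)!!/\prod\nu_i!$.

Put $E(y)=e^y-1-y-y^2/2$, so that $E^{(j)}(y)=\sum_{m\ge0,\,m+j\ge3}y^m/m!$. We obtain
$$Z_\ell=\sum_{N\ge0}(2N-1)!!\,\omega^{-N}[y^{2N}h^{\ell-N}]\,\mathcal W,$$
where
$$\mathcal W=\sum_n\frac1{n!}\sum_{F'\text{ on }[n]}h^{e(F')-n}\int\mathrm{wt}_{P^\circ}(F')\prod_iT(x_i)E^{(\deg i)}(yb(x_i))\,d\mu^n .$$
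There is now no degree condition on $F'$. By the exponential formula,
$$\mathcal W=e^{V(y)/h}\sum_{j\ge0}A_j(y)h^j.$$
Here $V$ is the sum over trees, and $A_j$ is the sum over multigraphs of excess $j$ without tree components.

If $e(F')=n+j$, then $\sum_i(3-\deg i)=n-2j$. So for $|y|\le\eta\le1$, the product of the factors $E^{(\deg i)}$ is at most $C^n\eta^{n-2j}$ in modulus. By (7), all the series converge on one small disc $|y|\le\eta$. There
$$|A_j|\le C^{j+1}j!,\qquad A_0(0)=1,\qquad V=\frac\nu6y^3+O(y^4),\qquad \nu=\int Tb^3d\mu.\tag{10}$$
At $(X,g)=(0,0)$ we have $\nu=\beta\alpha^{-3/2}$, so $\nu$ is bounded away from zero.

Expand $e^{V/h}$, and use
$$\sum_{q\ge0}(2m+2q-1)!!\,\frac{x^q}{q!}=(2m-1)!!\,(1-2x)^{-m-1/2}.$$
This gives the exact formula
$$Z_\ell=\sum_{j+m=\ell}(2m-1)!!\,\omega^{-m}[y^{2m}]\,A_j(y)\Big(1-\frac{2V(y)}{\omega y^2}\Big)^{-m-1/2},\qquad j,m\ge0.\tag{11}$$

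**Step 2: the saddle point.** Put $f(y)=\omega y^2/2-V(y)$ and substitute $y=\omega v/\nu$. Uniformly for $|v|\le5/2$,
$$f=\frac{\omega^3}{\nu^2}\cdot\frac{v^2}2\Big(1-\frac v3+O(X)\Big).$$
On $|v|=2$, the modulus of $v^2(1-v/3)/2$ is smallest only at $v=2$. This is a nondegenerate critical point, with value $2/3$ and second derivative $-1$. Let $y_*$ be the corresponding critical point of $f$, and put
$$\widetilde\Delta=f(y_*)=\frac{2\omega^3}{3\nu^2}(1+O(X)),\qquad \widetilde{\mathcal D}=A_0(y_*)\Big(\frac{-f''(y_*)}\omega\Big)^{-1/2}=1+O(X).\tag{12}$$

Apply Cauchy's formula and (S) to each term of (11). Since $(2m-1)!!\,2^{-m}=\Gamma(m+\frac12)/\sqrt\pi$, a term with $m\ge1$ equals
$$\frac{(m-1)!}{2\pi\widetilde\Delta^m}\Big(A_j(y_*)\Big(\frac{-f''(y_*)}\omega\Big)^{-1/2}+O\Big(\frac{\sup|A_j|}m\Big)\Big).$$
The term with $m=0$ is $A_\ell(0)$. By (10), the terms with $j\ge1$ contribute at most $(\ell-1)!\,|\widetilde\Delta|^{-\ell}$ times
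$$C\sum_{j=1}^\ell(C|\widetilde\Delta|)^j\,\frac{j!\,\max(\ell-j-1,0)!}{(\ell-1)!}.$$
Choose $\delta$ so that $C|\widetilde\Delta|\le1/2$. The fraction is at most $1/(\ell-1)$ for $j\le\ell-2$, and at most $\ell$ otherwise. The sum is therefore $O(1/\ell)$, and
$$\widetilde\Delta^\ell Z_\ell=\frac{(\ell-1)!}{2\pi}\big(\widetilde{\mathcal D}+O(1/\ell)\big).\tag{13}$$
By (11), the left side is holomorphic at $X=0$. Its value there is the universal number $(2\ell-1)!!\,(2/3)^\ell[v^{2\ell}](1-v/3)^{-\ell-1/2}$.

**Step 3: connectedness.** The inequality $\sum_{j=0}^Nj!\,(N-j)!\le3N!$ gives, by induction,
$$\sum_{\ell_1+\dots+\ell_q=\ell,\ \ell_i\ge1}\ \prod_i(\ell_i-1)!\le3^{q-1}(\ell-q)!.$$
Taking the logarithm in (5) and using (13), we get for $\ell\ge2$
$$|\widetilde\Delta^\ell(G_\ell-Z_\ell)|\le\sum_{q=2}^\ell C^q(\ell-q)!\le(\ell-2)!\sum_{q\ge2}\frac{C^q}{(q-2)!}.$$
Thus (13) also holds for $G_\ell$. The value $c_\ell$ of $\widetilde\Delta^\ell G_\ell$ at $X=0$ is universal. It is positive, because at $g=0$ the leading pole in (6) is a sum of positive terms over connected cubic multigraphs. It remains to identify $\widetilde\Delta$ and $\widetilde{\mathcal D}$.

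**Step 4: the critical value.** Let $\chi$ count the trees of $V$ rooted at a vertex carrying one extra half-edge. Decomposition at the root and Taylor's formula give
$$\chi=TE'(\psi),\qquad \psi=yb+P^\circ\chi.$$
Subtracting edge-rooted trees from vertex-rooted trees gives $V=\int TE(\psi)-\frac12\langle\chi,P^\circ\chi\rangle$. Put $\vartheta=TE''(\psi)=T(e^\psi-1)$. Differentiation in $y$ yields
$$V'=\langle b,\chi\rangle,\qquad V''=\langle\vartheta b,(I-P^\circ_\vartheta)^{-1}b\rangle.\tag{14}$$

Take $X\ne0$ and $y=y_*$. Then $\omega y_*=\langle b,\chi\rangle$, so $\psi=P\chi$. Hence $\psi=K(T\psi+\chi)=K\vartheta$. This says that $T+\vartheta=Te^\psi$ solves (4) with the same $z$. Since $\psi=y_*b+O(y_*^2)$ is small and nonzero, Lemma 5(i) gives $Te^\psi=T^*$. Therefore
$$\widetilde\Delta=\tfrac12\langle\chi,\psi\rangle-\int TE(\psi)\,d\mu=\int T\Big[\frac\psi2(e^\psi+1)-(e^\psi-1)\Big]d\mu=\Delta.$$
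By (2), $\Delta$ is odd in $X$. With (12) and Lemma 5(ii), this gives (9).

**Step 5: the amplitude.** The series $\log A_0$ counts connected unicyclic $F'$. After its pendant trees are summed, each cycle vertex has weight $\vartheta$. A cycle of length $m\ge3$ contributes $\operatorname{Tr}(P^\circ_\vartheta)^m/2m$. A double edge contributes $\frac14\operatorname{Tr}((P^\circ_\vartheta)^2-K_\vartheta^2)$, and a loop contributes $\frac12\int L_{P^\circ}\vartheta$. So
$$A_0^{-2}=\det(I-P^\circ_\vartheta)\exp\big(\operatorname{Tr}K_\vartheta+\operatorname{Tr}K_TK_\vartheta+\tfrac12\operatorname{Tr}K_\vartheta^2\big).$$
By (14) and the rank-one determinant formula,
$$f''/\omega=\det(I-P_\vartheta)/\det(I-P^\circ_\vartheta).$$
Finally, $(I-K_T)(I-P_\vartheta)=I-K_{T^*}$ at $y_*$. Multiplying these identities gives
$$A_0(y_*)^{-2}\,\frac{f''(y_*)}\omega=\frac{\det_3(I-K_{T^*})}{\det_3(I-K_T)}.$$
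Thus $\widetilde{\mathcal D}=\mathcal D$. ∎

## 5. Coefficients

Write $s=X^2$. Define $\Phi(\sigma^2,g)$ and $\mathcal A(\sigma,g)$ by (3), with $\beta_g$ in place of $\beta$. Theorem 1 is the case $g=0$ of the next result.

**Proposition 7.** The functions $\Phi$ and $\mathcal A$ are holomorphic and bounded near $(0,0)$, with $\Phi(0,g)=0$ and $\mathcal A(0,g)=1$. Uniformly for $\|g\|_1<\delta$ and $0\le r\le\varepsilon k$,
$$\mathsf C^g(k,r)=e^{ks_g}(\beta_g/\beta)^{\ell/2}\,\mathsf W(k,r)\,\mathcal A(\sigma,g)e^{\ell\Phi(\sigma^2,g)}\Big(1+O\Big(\frac1{\sqrt{k(r+1)}}\Big)\Big).$$

*Proof.* We suppress $g$ in $B,H_\ell,\Phi,\mathcal A$.

**The case $\ell\ge2$.** Apply Cauchy's formula on the circle $\zeta=e^{-s}$, where $s=\sigma^2v$ and $\operatorname{Re}v=3/2$. Fix a small $\eta>0$, and then take $\varepsilon$ much smaller. By Proposition 6, the arc $|\operatorname{Im}s|\le\eta$ contributes $c_\ell\Delta_g^{-\ell}\sigma^{2-3\ell}I$ to $e^{-ks_g}\mathsf C^g(k,r)/k!$, where
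$$I=\frac1{2\pi\mathrm i}\int_{|\operatorname{Im}v|\le\eta/\sigma^2}e^{\ell v}v^{-3\ell/2}e^{\ell B(\sigma^2v)}H_\ell(\sigma\sqrt v)\,dv.$$
We compare $I$ with the integral over the whole line,
$$I_0=\frac1{2\pi\mathrm i}\int e^{\ell v}v^{-3\ell/2}dv=\frac{\ell^{3\ell/2-1}}{\Gamma(3\ell/2)}.$$
By (8) and Lemma 5(iii), the rest of the circle contributes at most $C_\eta^\ell\ell!$. Its relative size is at most $C_\eta^\ell\sigma^{3\ell-2}$, which is $O(\sigma/\ell)$ for small $\varepsilon$.

Let $J(\sigma)$ be the part of $I$ with $|\operatorname{Im}v|\le1$. It is holomorphic on a fixed complex disc in $\sigma$. Its phase $v-\frac32\log v+B(\sigma^2v)$ has a critical point near $3/2$ that is holomorphic in $\sigma^2$. By (9), the critical point equation is $(\log\Delta)'(s)=\sigma^{-2}$. The critical value exceeds its value at $\sigma=0$ by $\Phi(\sigma^2)$, and the second derivative is $-\sigma^4(\log\Delta)''(s)$. This proves the assertions about $\Phi$ and $\mathcal A$.

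By (S) and Stirling's formula, uniformly on the disc,
$$e^{-\ell\Phi}J(\sigma)/I_0-\mathcal A(\sigma)=O(1/\ell).$$
The left side is holomorphic in $\sigma$. Subtracting its value at $0$ and applying Schwarz's lemma gives
$$e^{-\ell\Phi}J(\sigma)-J(0)=I_0\big(\mathcal A(\sigma)-1+O(\sigma/\ell)\big).\tag{15}$$

For $1\le|\operatorname{Im}v|\le\eta/\sigma^2$ we have
$$\big|e^{\ell(B(\sigma^2v)-\Phi)}H_\ell(\sigma\sqrt v)-1\big|\le C\ell e^{C\eta\ell}\sigma|v|^{1/2}.$$
Beyond that range, $1\le\eta^{-1/2}\sigma|v|^{1/2}$. Also $|e^{\ell v}v^{-3\ell/2}|\le C\sqrt\ell\,I_0|2v/3|^{-3\ell/2}$. So the tails of $e^{-\ell\Phi}I$ and $I_0$ differ by at most
$$C_\eta I_0\,\sigma\ell^{3/2}e^{C\eta\ell}\int_{|\operatorname{Im}v|\ge1}|2v/3|^{1/2-3\ell/2}\,|dv|.$$
The integral converges because $\ell\ge2$, and $|2v/3|>6/5$ on its range. For small $\eta$ the bound is $O(I_0\sigma/\ell)$. With (15), this gives
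$$I=I_0e^{\ell\Phi}\big(\mathcal A+O(\sigma/\ell)\big).$$
Since $\sigma/\ell=(k\ell)^{-1/2}$, Stirling's formula for $k!$ proves the claim, with the universal constant
$$\sqrt{2\pi}\,c_\ell\,\big(3/(4\sqrt2)\big)^\ell/\Gamma(3\ell/2)\tag{16}$$
in place of $w_r$.

**The cases $\ell=-1,0,1$.** Let $D=z\partial_z=-\partial_s$. We have
$$DT=T(1+PT),\qquad DP(x,y)=\int P(x,\cdot)\,DT\,P(\cdot,y)\,d\mu.$$
Also $DG_{-1}=\int T$ and $DG_0=\frac12\int L_P\,DT$. With (6) and Lemma 5(iii), these identities show that $D^4G_\ell$ is bounded on $|\zeta|<1$ away from $1$. Near $1$ we have the following descriptions.

* $G_{-1}=\int T-\frac12\langle T,KT\rangle$. Its odd part in $X$ is $\Delta/2$, because $\log(T^*/T)=K(T^*-T)$.
* $G_0=-\frac12\log\det_3(I-K_T)$. We have $\det(I-K_T)=\omega\det(I-K_T^\circ)$, and the last factor has the bounded reciprocal $\det(I+P_T^\circ)$. So $G_0+\frac14\log s$ is holomorphic in $X$, with bounded derivative.
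* $G_1=c_1\Delta^{-1}H_1$.

In each case, with a universal $c'_\ell\ne0$,
$$D^4G_\ell=c'_\ell\beta_g^{\ell/2}s^{-m}(1+O(|s|^{1/2})),\qquad m=4+3\ell/2\ge5/2.$$
Cauchy's formula on $\operatorname{Re}s=1/k$ now gives
$$k^4[\zeta^k]G_\ell=c_\ell'\beta_g^{\ell/2}k^{m-1}/\Gamma(m)+O(k^{m-3/2}).$$
Since $\mathcal Ae^{\ell\Phi}=1+O(k^{-1/2})$ in these cases, this again proves the claim with a universal constant.

Finally, take $\kappa\equiv1$, $g=0$ and $r$ fixed. This identifies each universal constant as $w_r$. ∎

**Remark 8.** Proposition 6 and (16) recover Wright's estimate $w_{\ell+1}\sim\frac12\sqrt{3/\pi}\,(e/12\ell)^{\ell/2}$. For $\ell\ge2$ they also turn Proposition 7 into
$$\frac{\mathsf C^g(k,\ell+1)}{k!}=\frac{(\ell-1)!}{2\pi}\,\frac{\mathcal D\,\Delta^{-\ell}e^{k(s_g+s)}}{\sqrt{-2\pi\ell\,\partial_s^2\log\Delta}}\,(1+O(1/\ell)),\qquad \ell\,\partial_s\log\Delta=k.\tag{17}$$

*Proof of Corollary 2.* Put $1+g_t=te^{-(t-1)d}$ and $\rho(t)=e^{-s_{g_t}}$. Then $\mathsf C_t=t^{r-1}\mathsf C^{g_t}$ and $\|g_t\|_\infty=O(|t-1|)$. The coefficient estimate follows from Proposition 7, since $\Phi=O(\sigma^2)$ and $\mathcal A=1+O(\sigma)$.

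The constant function $t$ solves (4) with $g=g_t$ and $z=1$. So $t=\tau(X_t,g_t)$ for some $X_t$ with $X_t^2=\log\rho(t)$. At this solution $b=a$, so $\omega=1-t$. Lemma 5(ii) now gives the expansion of $\log\rho$. ∎

**Remark 9 (normalization).** Theorem 1 also evaluates $\sum_H\int\prod_{ij}\kappa(x_i,x_j)\,d\mu^k$ for any nonzero bounded irreducible $\kappa$ and any finite measure $\mu$. In particular it covers $\mathsf C_t$ for every $t>0$.

To see this, let $T=ze^{KT}$ be the tree series, and let $\rho>0$ be the radius of convergence of $\int T$. For $0<z<\rho$, the positive function $f=DT/T$ satisfies $K_Tf=f-1$. Schur's test gives $\|T^{1/2}KT^{1/2}\|\le1$. As $T\ge z$, this shows $\rho<\infty$. It also gives
$$\int T\log(T/z)=\langle T,KT\rangle\le\int T,$$
so $\int T\le ez\mu(S)$ by Jensen's inequality. Thus $\tau=T(\rho)$ is bounded.

If $\|\tau^{1/2}K\tau^{1/2}\|<1$, the implicit function theorem would continue $T$ past $\rho$, contradicting Pringsheim's theorem. Hence, with $m=\int\tau$, the pair $(\tau\mu/m,\,m\kappa)$ is critical. Its enumerator $\mathsf C(k,r)$ is $\rho^km^{r-1}$ times the required sum.

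## 6. Proof of Theorem 3

Fix $o\in S$. Take $g=e^f-1$ with $f\in\mathbb C^S$ and $f_o=0$. Fourier inversion along $f=f_*+\mathrm i\theta$, for any real $f_*$, gives
$$\mathsf C(\mathbf n,r)\prod_x\frac{(\mu_xe^{-d_x})^{n_x}}{n_x!}=\int_{[-\pi,\pi]^{|S|-1}}e^{-\mathbf n\cdot f}\,\frac{\mathsf C^g(k,r)}{k!}\,\frac{d\theta}{(2\pi)^{|S|-1}}.$$
For small $f$, Proposition 7 shows that the integrand is a constant multiple of $e^{k\Xi(f)}(\mathcal A+O(\sigma/\ell))$, where
$$\Xi(f)=s_g-\mathbf n\cdot f/k+\sigma^2\big(\tfrac12\log\beta_g+\Phi(\sigma^2,g)\big).$$
This is a holomorphic $O(\varepsilon)$ perturbation of $s_g-p(f)$.

For real $f$ and $\tau=\tau(0,g)$, equation (4) reads $f-s_g=\log\tau-K(\tau-1)$. Since $f_o=0$, this gives $\|f\|\le C\|\tau-1\|$. Integrating against $p$ gives
$$s_g-p(f)=p(\tau-1-\log\tau)\ge c\|f\|^2 .$$
So $\Xi$ has a real minimum $f_*=O(\varepsilon)$ with uniformly positive definite Hessian. Laplace's method therefore applies on a fixed ball $|\theta|\le\eta$.

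Outside this ball, put $g_*=e^{f_*}-1$ and $\tau_*=\tau(0,g_*)$, and let $|z|\le e^{-s_{g_*}}$. Comparing coefficients gives $|T|\le\tau_*$. The matrix $K_{\tau_*}$ has spectral radius $1$, because its eigenvector $-\partial_X\phi$ is positive. Moreover
$$T/\tau_*=ze^{s_{g_*}}e^{\mathrm i\theta}e^{K(T-\tau_*)}.$$
Thus $|T|=\tau_*$ at every type would force $T=\tau_*$, and then $\theta=0$. By Perron–Frobenius and compactness, $P$ is uniformly bounded for $|\theta|\ge\eta$. Now (8) gives $|\mathsf C^g|/k!\le C^\ell\ell!\,e^{ks_{g_*}}$ there. The relative contribution of this region is at most
$$C^\ell\sigma^{3\ell-2}k^{|S|/2}=C^\ell\ell^{|S|/2}\sigma^{3\ell-2-|S|}=O(1/\ell).$$

It remains to evaluate the Gaussian factor. Put $\mathbf s=y\mathbf 1-f$. The change of variables $(y,f)\mapsto\mathbf s$ has determinant $\pm1$. By (17), $k\Xi(f)$ is, up to a constant, the critical value in $y$ of $\mathbf n\cdot\mathbf s-\ell\log\Delta(\mathbf s)$. Its Hessian is therefore a Schur complement in the Hessian of that function. The two Gaussian factors combine into the stated determinant. ∎

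## 7. Quadratic statistics of the types

Let $\mathcal Q_{k,r,t}$ be the law of the type vector obtained by normalizing the integrand of $\mathsf C_t(k,r)$, summed over $H$.

**Lemma 10.** Let $|t-1|\le\varepsilon$, $k_i\ge k_0$ and $r_i\le\varepsilon k_i$ for $i\le q$. Let $\xi_1,\dots,\xi_k$ be the concatenation of independent samples from the laws $\mathcal Q_{k_i,r_i,t}$. Let $h$ be symmetric and measurable, with $|h|\le1$ and $\int h(x,y)\,p(dy)=0$ for all $x$. Then
$$\log\mathbb E\exp\Big(\frac ck\Big|\sum_{i\ne j}h(\xi_i,\xi_j)\Big|\Big)\le C\Big(q+k(t-1)^2+\sum_i\frac{r_i^2}{k_i}\Big).$$

*Proof.* First take $q=1$, and put $\mathsf B=\exp C(1+k(t-1)^2+r^2/k)$. Suppose that $p(g)=0$ and $\|g\|_1\le c$, and put $g'=g+g_t+gg_t$. Since $p(d)=1$, we have $p(g_t)=O((t-1)^2)$. By Lemma 5(i), $s_{g'}=O(\|g\|_1^2+(t-1)^2)$. Proposition 7 and the inequality $rx\le r^2/k+kx^2$ give
$$\Big|\mathbb E\prod_i(1+g(\xi_i))\Big|=\Big|\frac{\mathsf C^{g'}(k,r)}{\mathsf C^{g_t}(k,r)}\Big|\le\mathsf B\,e^{Ck\|g\|_1^2}.$$

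By exchangeability, the part of degree $m$ in $g$ is $\binom km\mathbb E\prod_{i\le m}g(\xi_i)$. Cauchy's estimate at radius $c\sqrt{m/k}$ gives, whenever $p(g)=0$,
$$\Big|\mathbb E\prod_{i\le m}g(\xi_i)\Big|\le\mathsf B\,(Cm/k)^{m/2}\|g\|_1^m.$$
Polarization costs a factor at most $m^m/m!\le e^m$. Apply the polarized bound to $g_i=1_{A_i}-p(A_i)$, for which $\|g_i\|_1\le(1+M)\mu(A_i)$. The signed measure $\Pi_m=\mathbb E\bigotimes_{i\le m}(\delta_{\xi_i}-p)$ then satisfies
$$|\Pi_m(A)|\le\mathsf B\,(Cm/k)^{m/2}\mu^m(A)$$
for rectangles $A$, and hence for all measurable $A$.

Now keep each $\xi_i$ independently with probability $\theta\le1/2$, and otherwise resample it from $\mu$. Call the result $\tilde\xi$, and put $p_\theta=\theta p+(1-\theta)\mu\ge\mu/2$. The law of $\tilde\xi$ is
$$\mathbb E\bigotimes_i\big(p_\theta+\theta(\delta_{\xi_i}-p)\big).$$
Expand this product over subsets of $[k]$. The densities of the terms are orthogonal in $L^2(p_\theta^k)$, because $\Pi_m$ integrates to zero in each coordinate. For a small constant $\theta$, the total density $\varphi$ therefore satisfies
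$$\|\varphi\|_2^2\le1+\mathsf B^2\sum_{m\ge1}\binom km\theta^{2m}(2Cm/k)^m\le2\mathsf B^2.$$
For $q$ independent components, these norms multiply.

Define $\tilde h(x,y)=\iint h\,d(\delta_x-p_\theta)\,d(\delta_y-p_\theta)$. Then $|\tilde h|\le4$, and for $i\ne j$,
$$\mathbb E[\tilde h(\tilde\xi_i,\tilde\xi_j)\mid\xi]=\theta^2h(\xi_i,\xi_j).$$
We use the following inequality [AG, Proposition 2.3]. Let $Y_i$ be i.i.d., and let $h'$ be a symmetric kernel with $|h'|\le1$ that has mean zero in each variable. Then, with absolute constants,
$$\mathbb P\Big(\Big|\sum_{i\ne j\le k}h'(Y_i,Y_j)\Big|>kx\Big)\le Ce^{-cx}.$$
Conditional Jensen and Cauchy–Schwarz now give, for small $c$,
$$\mathbb Ee^{c|\sum h|/k}\le\mathbb Ee^{c\theta^{-2}|\sum\tilde h|/k}\le\|\varphi\|_2\Big(\int e^{2c\theta^{-2}|\sum\tilde h|/k}\,dp_\theta^k\Big)^{1/2}\le C\|\varphi\|_2.\qquad∎$$

## 8. Proof of Theorem 4

Constants may now also depend on $q$ and $\lambda$.

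**(a)** Take $\xi$ as in Lemma 10. Put $J(y)=\sum_i\kappa(\xi_i,y)$ and $\bar J=\int J\,d\mu$. Choose the vertex sets of the components, factor out the probability that all pairs meeting them are absent, and average over the other types. Each present edge leaves the factor $e^{t\kappa/n}-1=(t\kappa/n)e^{O(1/n)}$. Hence
$$\mathbb EN(\mathbf k,\mathbf r)=\mathbb E[e^R]\prod_i\frac{n^{1-r_i}\mathsf C_t(k_i,r_i)}{k_i!},\tag{18}$$
where
$$R=\log\frac{n!}{(n-k)!\,n^k}+t\bar J-\frac t{2n}\sum_{i\ne j}\kappa(\xi_i,\xi_j)+(n-k)\log\int e^{-tJ/n}d\mu+O(k/n).$$

Put
$$U=\sum_{i\ne j}\big(\kappa(\xi_i,\xi_j)-u(\xi_i)-u(\xi_j)+\alpha\big),\qquad Y=|U|+\|J-ku\|_2^2.$$
Since $\sum_iu(\xi_i)=\langle J,u\rangle$, we have
$$\sum_{i\ne j}\kappa(\xi_i,\xi_j)=\|J\|_2^2-\|J-ku\|_2^2+U+O(k).$$
As $0\le J\le Mk$, Taylor expansion of the two logarithms gives
$$\begin{aligned}R={}&\frac{t(t-1)\|J\|_2^2-(k-t\bar J)^2}{2n}-\frac{k^3+3t^2k\int(J-\bar J)^2+t^3\int(J-\bar J)^3}{6n^2}\\&+O\Big(\frac{Y+k}n+\frac{k^4}{n^3}\Big).\end{aligned}$$
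At $J=ku$ and $t=1$, the second numerator is $\beta k^3$. In general it differs from this by $O(k^2\sqrt Y+|t-1|k^3)$. Both $k/n$ and $(t-1)^2k^2/n$ are $O(n^{-1/3}+k^4/n^3)$. Using $2xy\le x^2+y^2$ on the cross terms, we get
$$R=\frac{\alpha(t-1)k^2}{2n}-\frac{\beta k^3}{6n^2}+O\Big(\frac Yn+n^{-1/3}+\frac{k^4}{n^3}\Big).$$

Up to bounded factors and $O(k)$ diagonal terms, $U$ and $\|J-ku\|_2^2$ are statistics covered by Lemma 10. For small $\delta$, Jensen's inequality gives
$$\log\mathbb Ee^{CY/n}\le\frac{Ck}{cn}\log\mathbb Ee^{cY/k}=O(\mathcal E).$$
Also $\mathbb Ee^{-CY/n}\ge1/\mathbb Ee^{CY/n}$. Inserting these estimates, Corollary 2 and Stirling's formula in (18) proves (a).

**(b)** The $q$-th factorial moment measure of Aldous's size and surplus process has density
$$e^{-F_\Lambda(\sum x_i)}\prod_i\frac{w_{r_i}}{\sqrt{2\pi}}x_i^{3r_i/2-5/2},$$
and these measures determine its law on compact subsets of $(0,\infty)\times\mathbb Z_{\ge0}$. This is due to Janson and Spencer [JS]; see [HS, Proposition 3.7] for this form. Part (a) and the method of moments give convergence of the point processes on compact windows. We now control the components outside such a window.

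*Components with $k_0\le k\le\delta n$ and $r\le\varepsilon k$.* Write $x=h_nk$. After decreasing $\varepsilon$ and $\delta$, part (a) gives
$$\mathbb EN(k,r)\le Ch_nx^{-5/2}\,w_r(1.1x^{3/2})^r\,e^{-F_\Lambda(x)+x^3/100}.\tag{19}$$
By Remark 8, $\sum_rw_ry^r\le Ce^{y^2/23}$ for $y\ge0$. So the sum of (19) over $r$ is at most $Ch_nx^{-5/2}e^{-x^3/10}$.

*Components with $k_0\le k\le\delta n$ and $r>\varepsilon k$.* For large $k_0$, such a component has at least $m=\lceil(1+\varepsilon/2)k\rceil$ edges. After decreasing $\delta$ again, their expected number is at most
$$\binom nk\binom{\binom k2}{m}\Big(\frac{2M}n\Big)^m\le\big(C(k/n)^{\varepsilon/2}\big)^k\le e^{-k}.$$

*Components with $k<k_0$.* These contribute $O(nh_n^2)=o(1)$ to the sum of squared rescaled sizes.

*Components with $k>\delta n$.* For each fixed $k$, equation (18) gives $\mathbb EN(k,0)/n\to\mathsf C(k,0)/k!$. By the proof of Lemma 5(iii),
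$$\sum_k k\,\mathsf C(k,0)/k!=\int T(1)\,d\mu=1.$$
So the expected fraction of vertices in components larger than $\delta n$ tends to zero. With high probability there is no such component.

These bounds have two consequences. First, components with $x<\eta$ contribute at most $C\sqrt\eta+o(1)$ to $\mathbb E\sum x^2$. Second, for fixed $\eta$, the probability of a component with $x\ge\eta$ and $\max(x,r)>L$ tends to zero as $n\to\infty$ and then $L\to\infty$. The limiting sizes are almost surely distinct and square summable [A]. Convergence on compact windows therefore gives the stated joint convergence.

For the last assertion, apply Lemma 10 to a multiple of $(f-p(f))\otimes(f-p(f))$. On a compact window, the $\mathcal Q_{k,r,t}$-probability that the average of $f$ differs from $p(f)$ by more than $\eta$ is $O(e^{-c_{\eta,f}k})$. There $\mathbb Ee^{2R}=O(1)$, as in (a). Insert the indicator of this event in (18), apply Cauchy–Schwarz, and sum over the window. The expected number of such components tends to zero. ∎
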